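\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Match}{\mathit{Match}}
\newcommand{\Ham}{\mathit{Ham}}

\title{A classification of the sofic shifts defined by island sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a set $S\subseteq\N$, let $X_S$ consist of the binary configurations on $\Z^d$ in which the size of each finite connected component of 1s belongs to $S$. We determine, for every $S$ and every $d\ge2$, whether $X_S$ is sofic. For $d\ge3$ it is sofic exactly when $S$ differs by a finite set from $b_1\N\cup\dots\cup b_r\N$ with $r\ge1$. For $d=2$ it is sofic exactly when $S$ is eventually periodic. We also obtain the classification under the Mute Ocean assumption. The two theorems of Gladkov and Mitrofanov on the Odd Shift are special cases.
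\end{abstract}

\maketitle

\section{Introduction}

A shift space is sofic if membership in it can be certified by a finite coloring that obeys local rules. In one dimension this is a question about finite automata. In higher dimensions no general criterion is available, and two constraints that look alike may behave very differently.

Constraints on the connected components of 1s, or \emph{islands}, are a good example. For $S\subseteq\N=\{1,2,\dots\}$ put
\[
X_S=\{x\in\{0,1\}^{\Z^d} : \text{every finite island of $x$ has size in $S$}\}.
\]
The even numbers give the Even Shift, which is sofic in every dimension~\cite{B17}. The odd numbers give the Odd Shift. Gladkov and Mitrofanov~\cite{GM} recently proved that it is not sofic for $d\ge3$, whereas Cassaigne had announced that it is sofic for $d=2$ (see~\cite{GM}). This suggests the following problem.

\begin{question}
For which sets $S$ and which dimensions $d$ is $X_S$ sofic?
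\end{question}

For $d=1$ the answer is the same as for gap shifts~\cite{DJ}: the set $S$ must be eventually periodic. We answer the question in all other dimensions.

\begin{definition}
A set $S\subseteq\N$ is a \emph{divisibility set} if it differs in finitely many elements from $b_1\N\cup\dots\cup b_r\N$ for some $r\ge0$ and $b_1,\dots,b_r\in\N$. The case $r=0$ gives the finite sets.
\end{definition}

\subsection{Dimension 3 and above}

The proof in~\cite{GM} uses the nondeterministic communication complexity $N^1(\Match_{X,n})$ of deciding whether a pattern on $[-n,n]^d$ and a pattern on its complement together form a point of $X$. For sofic $X$ this quantity is $O(n^{d-1})$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and let $S\subseteq\N$ be arbitrary. The following are equivalent:
\begin{enumerate}
\item $X_S$ is sofic;
\item $X_S$ is sofic under the Mute Ocean assumption;
\item $N^1(\Match_{X_S,n})=O(n^{d-1})$;
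\item $S$ is an infinite divisibility set.
\end{enumerate}
If $S$ is eventually periodic and these conditions fail, then
\[
N^1(\Match_{X_S,n})=\Theta(n^{d-1}\log n).
\]
\end{theorem}

The Mute Ocean assumption, introduced in~\cite{GM}, says that cells with symbol 0 carry no hidden information. As an illustration of the theorem, forbidding the sizes $\pm1\bmod 6$ gives a sofic shift. Forbidding the sizes $1\bmod3$ does not, and neither does forbidding the powers of $2$.

Gladkov and Mitrofanov reduce from the problem of deciding whether two matchings form a Hamiltonian cycle, and apply the lower bound of Raz and Spieker~\cite{RS}. Zhang~\cite{Z} has found the true order of that bound, so for the Odd Shift the lower bound $\Omega(n^{d-1}\log n)$ also follows by combining \cite{GM} and~\cite{Z}. In that reduction the forbidden island is a stray cycle whose size is divisible by the period. It therefore does not apply when such sizes are allowed, as in the examples above. We use \cite{RS,Z} only for finite $S$. For infinite $S$, including the Odd Shift, we give direct entropy arguments.

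\subsection{Dimension 2, with and without the Mute Ocean assumption}

In the plane, conditions (1) and (2) are no longer equivalent.

\begin{theorem}\label{thm:plane}
For $d=2$, the shift $X_S$ is sofic if and only if $S$ is eventually periodic.
\end{theorem}

\begin{theorem}\label{thm:mute}
For $d=2$, the shift $X_S$ is sofic under the Mute Ocean assumption if and only if $S$ is a divisibility set, finite or infinite.
\end{theorem}

Theorem~\ref{thm:plane} contrasts with a result of Westrick~\cite{W}: if the islands are required to be squares, then any co-enumerable set of sizes gives a sofic shift. Its ``if'' part contains Cassaigne's result. We have not seen his proof, which may well extend to all periodic sets. Ours uses interlocking trees, as does Reinhardt's proof that connected pictures are recognizable~\cite{R}.

Theorem~\ref{thm:mute} contains the second main result of~\cite{GM}, which is the case of the Odd Shift. It also shows that in the plane the absence of finite islands can be certified with no help from the ocean. For $d\ge3$ it cannot be certified at all.

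\subsection{AI Usage Disclosure}

The proofs and the text of this paper were produced by an AI system. Results and ideas taken from earlier work are attributed where they are used.

\section{Notation and Definitions}

We write $[k]=\{1,\dots,k\}$ and $C_n=[-n,n]^d\cap\Z^d$. The group of permutations of $[K]$ is $\Sym(K)$.

\subsection{Islands and Sofic Shifts}

Two cells of $\Z^d$ are \textbf{neighbors} if their difference is one of $\pm e_1,\dots,\pm e_d$. The \textbf{islands} of $x\in\{0,1\}^{\Z^d}$ are the connected components of $x^{-1}(1)$, and $x^{-1}(0)$ is the \textbf{ocean}.

A subshift $X\subseteq\{0,1\}^{\Z^d}$ is \textbf{sofic} if $X=\pi(Y)$ for a subshift of finite type (SFT) $Y\subseteq\B^{\Z^d}$ and a letter map $\pi\colon\B\to\{0,1\}$. We call $Y$ a \textbf{cover}, and a preimage of $x$ in $Y$ a \textbf{lift} of $x$. By the usual block recoding, $Y$ can be taken to be a \textbf{nearest neighbor} SFT, whose rules involve only pairs of neighboring cells.

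\subsection{The Mute Ocean Framework}

\begin{definition}[\cite{GM}]
A subshift is \emph{sofic under the Mute Ocean assumption}, or \emph{mute-sofic}, if it has a nearest neighbor cover in which exactly one letter is mapped to $0$.
\end{definition}

Rules of longer range are harmless as long as they look only along the island.

\begin{lemma}\label{le:local}
Suppose that $x\in X$ if and only if the 1-cells of $x$ can be labeled from a fixed finite set so that a fixed rule holds at each 1-cell $v$. Suppose that the rule depends only on the labels and relative positions of the cells reachable from $v$ in at most $r$ steps inside its island. Then $X$ is mute-sofic.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. The \emph{view} of a cell $v$ is a function on the words of length at most $r$ in the letters $\pm e_i$. If the walk from $v$ described by the word visits only 1-cells, the value is the label at its end. Otherwise the value is $\bot$. All ocean cells have the same view, the constant $\bot$.

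Let $\B$ consist of this constant and of the views that satisfy the rule. For $\phi\in\B^{\Z^d}$, require that $\phi_v(ew)=\phi_{v+e}(w)$ whenever $\phi_v\not\equiv\bot$, $e$ is a letter and $|w|<r$. These are nearest neighbor conditions, and true views satisfy them. Conversely, induction on the length of the word shows that they force $\phi_v$ to be the true view of $v$ for the labeling $v\mapsto\phi_v(\text{empty word})$.
\end{proof}

Within $t$ steps inside its island, a cell can see whether the island has at most $t$ cells and, if so, how many. Given a threshold $t$, we call such islands \textbf{small} and all others \textbf{large}. In all our constructions the sizes of small islands are checked directly, and we describe only the rules for large ones.

\subsection{Divisibility Sets}

If $S$ is eventually periodic, we fix $m,t\in\N$ and $R\subseteq\Z/m\Z$ such that
\begin{equation}\label{eq:periodic}
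s\in S\iff s\bmod m\in R\qquad\text{for all }s>t.
\end{equation}

\begin{lemma}\label{le:arith}
If $S$ is eventually periodic but is not a divisibility set, then there are $g\in R$ and an integer $j\ge2$ with $jg\notin R$.
\end{lemma}

\begin{proof}
Otherwise $R$ is a union of subgroups of $\Z/m\Z$. Each subgroup consists of the multiples of a divisor of $m$.
\end{proof}

A \textbf{flow modulo $m$} on an island $I$ is an antisymmetric function $F$ from ordered pairs of neighbors in $I$ to $\Z/m\Z$. Its \textbf{divergence} at $v$ is $\sum_{w}F(v,w)$.

\begin{lemma}\label{le:flow}
A function $f\colon I\to\Z/m\Z$ is the divergence of a flow if and only if $I$ is infinite or $\sum_{v\in I}f(v)=0$.
\end{lemma}

\begin{proof}
On a finite island the divergences sum to zero. Now let $J\subseteq I$ be finite and connected, and let $o\in J$. Working from the leaves of a spanning tree of $J$ towards $o$, we obtain a flow with divergence $f$ on $J\setminus\{o\}$. If $J=I$ and $\sum f=0$, the divergence at $o$ is also correct. If $I$ is infinite, every finite subset of $I$ lies in some $J\setminus\{o\}$, and we conclude by compactness.
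\end{proof}

The standard construction for the Even Shift now gives the easy direction of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:easy}
If $S$ is an infinite divisibility set, then $X_S$ is mute-sofic in every dimension.
\end{proposition}

\begin{proof}
Let $S$ agree with $b_1\N\cup\dots\cup b_r\N$ above $t$, where $r\ge1$. Each large island carries an index $i\in[r]$, equal at neighboring cells, and a flow modulo $b_i$ with divergence $1$ everywhere. By Lemma~\ref{le:flow}, such data exist exactly when the island is infinite or has size in $S$. Apply Lemma~\ref{le:local}.
\end{proof}

\section{Non-Soficity of $X_S$ in dimension 3 and above}

In this section we prove Theorem~\ref{thm:main}, postponing one geometric statement to Section~\ref{sec:geometry}. By Lemma~\ref{le:arith}, condition (4) can fail in three ways: $S$ is finite, $S$ is not eventually periodic, or its set of residues is not closed under taking multiples. We give a lower bound in each case.

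\subsection{Communication Complexity Preliminaries}

For $f\colon A\times B\to\{0,1\}$, a \emph{1-rectangle} is a set $A'\times B'\subseteq f^{-1}(1)$. Let $C^1(f)$ be the least number of 1-rectangles that cover $f^{-1}(1)$, and put $N^1(f)=\log_2C^1(f)$; see~\cite{KN}. For a pattern $a$ on $C_n$ and a pattern $b$ on $\Z^d\setminus C_n$, let $\Match_{X,n}(a,b)$ be $1$ if $a\cup b\in X$ and $0$ otherwise.

\begin{theorem}[{\cite[Section 3.2]{GM}}]\label{thm:GM}
If $X$ is sofic, then $N^1(\Match_{X,n})=O(n^{d-1})$.
\end{theorem}

The reason is that, in a nearest neighbor cover, the pairs having a lift with prescribed letters on the boundary of $C_n$ form a 1-rectangle. For our shifts a slightly weaker bound always holds.

\begin{lemma}\label{le:upper}
For every $S$ we have $N^1(\Match_{X_S,n})=O(n^{d-1}\log n)$.
\end{lemma}

\begin{proof}
Discard the patterns $a$ with a component of forbidden size that avoids the boundary of $C_n$; they match nothing. For every other $a$, record the 1-cells on the boundary, their partition into components of $a$, and the sizes of these components. There are $2^{O(n^{d-1}\log n)}$ records, and patterns with the same record match the same patterns $b$.
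\end{proof}

For $\sigma,\tau\in\Sym(K)$, let $\Ham_K(\sigma,\tau)=1$ if and only if $\tau^{-1}\sigma$ is a $K$-cycle.

\begin{theorem}[{Zhang \cite{Z}}]\label{thm:ham}
$N^1(\Ham_K)=\Omega(K\log K)$.
\end{theorem}

For the equivalence of (1)--(4), the earlier bound $\Omega(K\log\log K)$ of Raz and Spieker~\cite{RS} is enough.

\subsection{Large families of words and permutations}

After a few coordinates of a random word are fixed, a typical $k$-tuple of coordinates becomes almost independent. This is the pinning, or correlation rounding, argument of Montanari~\cite{M} and Raghavendra and Tan~\cite{RT}. We prove the form that we need.

\begin{lemma}\label{le:pin}
Let $q\ge2$ and $k,\ell\ge1$, and let $A\subseteq[q]^T$ be nonempty. There is $A'\subseteq A$ with $|A'|\ge q^{-\ell}|A|$ and the following property. Let $P(u,y)$ be the proportion of $z\in A'$ with $z_u=y$. Call $(\vec u,\vec y)\in[T]^k\times[q]^k$ \emph{missing} if no $z\in A'$ has $z_{u_i}=y_i$ for all $i$. Then
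\[
T^{-k}\sum_{(\vec u,\vec y)\text{ missing}}\ \prod_{i=1}^kP(u_i,y_i)\le\frac{k^2\ln q}{\ell}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be uniform on $A$ and let $U_1,U_2,\dots$ be uniform on $[T]$, all independent. Put $W_s=(U_i,Z_{U_i})_{i\le s}$, and consider the conditional entropies
\[
h_s=H(Z_{U_{s+1}}\mid U_{s+1},W_s)\in[0,\ln q].
\]
Given $W_s$ and $U_{s+1},\dots,U_{s+k}$, let $\Delta_s\ge0$ be the relative entropy of the joint law of $Z_{U_{s+1}},\dots,Z_{U_{s+k}}$ with respect to the product of its marginals. By the chain rule, $\mathbb E\Delta_s=\sum_{i=0}^{k-1}(h_s-h_{s+i})$. Summing over $s$ and telescoping gives
\[
\sum_{s=0}^{\ell-1}\mathbb E\Delta_s\le\sum_{i=0}^{k-1}i\ln q\le\frac{k^2\ln q}2 .
\]
Fix $s<\ell$ with $\mathbb E\Delta_s\le k^2\ln q/(2\ell)$. With probability at least $1/2$ we have $\mathbb E(\Delta_s\mid W_s)\le k^2\ln q/\ell$.

The indices $U_1,\dots,U_s$ split $A$ into at most $q^s$ classes, and given $W_s$ the word $Z$ is uniform on one of them. This class has fewer than $q^{-\ell}|A|$ elements with probability less than $q^{s-\ell}\le1/2$. Hence some value of $W_s$ satisfies the bound on $\mathbb E(\Delta_s\mid W_s)$ and has a class $A'$ with $|A'|\ge q^{-\ell}|A|$.

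Finally, the relative entropy of any two laws satisfies
\[
D(\mu\,\|\,\nu)\ge-\ln\nu(\operatorname{supp}\mu)\ge1-\nu(\operatorname{supp}\mu).
\]
Apply this to the joint law and the product of its marginals, and average over $\vec u$.
\end{proof}

For $j=2$ the next lemma follows from a sharper theorem of Cibulka~\cite{C} on reverse-free sets of permutations, which is also proved by counting short cycles. We need every $j$.

\begin{lemma}\label{le:cycle}
Fix $j\ge2$ and let $K$ be sufficiently large. If $A\subseteq\Sym(K)$ and $|A|\ge K^{(1-\frac1{5j})K}$, then there are $\sigma,\tau\in A$ such that $\tau^{-1}\sigma$ has a cycle of length exactly $j$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:pin} with $q=T=K$, $k=j$ and $\ell=\lceil K/\ln K\rceil$. By subadditivity of entropy, $\ln|A'|\le-\sum_{u,y}P(u,y)\ln P(u,y)$. The entries of $P$ sum to $K$, so
\[
\sum_{u,y}P(u,y)\ln\bigl(KP(u,y)\bigr)\le K\ln K-\ln|A'|\le\frac{K\ln K}{5j}+O(K).
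\]
Each of the $K^2$ terms on the left is at least $-1/K$. Put $\lambda=K^{1/(2j)}$. It follows that the entries of $P$ larger than $\lambda/K$ sum to at most $(2/5+o(1))K$.

Replace these entries by zeros and call the resulting matrix $Q$. Its entries sum to at least $K/2$, so its largest singular value is at least $1/2$. With the convention $u_{j+1}=u_1$, we get
\begin{equation}\label{eq:trace}
\sum_{\vec u,\vec y\in[K]^j}\ \prod_{i=1}^jQ(u_i,y_i)\,Q(u_{i+1},y_i)=\operatorname{tr}\bigl((QQ^{\top})^j\bigr)\ge4^{-j}.
\end{equation}

Each summand is at most $\lambda^jK^{-j}\prod_iP(u_i,y_i)$, and $\lambda^j=\sqrt K$. So the missing pairs $(\vec u,\vec y)$ contribute at most $\sqrt K\cdot j^2(\ln K)^2/K$, and the pairs in which $\vec u$ has a repeated entry contribute at most $\sqrt K\cdot j^2/K$. Each summand is also at most $\lambda^jK^{-j}\prod_iP(u_{i+1},y_i)$. So the pairs for which $((u_2,\dots,u_j,u_1),\vec y)$ is missing contribute at most $\sqrt K\cdot j^2(\ln K)^2/K$.

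All three contributions tend to $0$, so by \eqref{eq:trace} some pair is of none of these kinds. For this pair $u_1,\dots,u_j$ are distinct, and there are $\sigma,\tau\in A'$ with $\sigma(u_i)=y_i=\tau(u_{i+1})$ for all $i$. Thus $(u_1\ \dots\ u_j)$ is a cycle of $\tau^{-1}\sigma$.
\end{proof}

\subsection{The three lower bounds}

We will join patterns through a set $\E$ of \emph{exits} on the top face of $C_n$. An \emph{inner pattern} is a pattern on $C_n$ whose 1-cells on the top face are exactly the exits. An \emph{outer pattern} is a pattern on $\Z^d\setminus C_n$ whose 1-cells are all higher than the top face, and whose 1-cells in the next layer are exactly the cells above the exits. The components of 1s of such patterns are called \emph{pieces}. A piece is \emph{attached} to an exit if it contains the exit or the cell above it. An inner piece and an outer piece touch if and only if they are attached to a common exit.

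\begin{proposition}\label{prop:geometry}
Let $d\ge3$ and $1\le K\le n/4$. There is a set $\E$ of $T=(2K)^{d-1}$ exits, split into $L=(2K)^{d-2}$ rows with $K$ left exits and $K$ right exits each, such that the following hold.
\begin{enumerate}
\item[(a)] For every $a\in[n]^{\E}$ there is an inner pattern with one piece for each exit $u$. This piece is attached only to $u$ and has size $a_u$.
\item[(b)] For all $\sigma_1,\dots,\sigma_L\in\Sym(K)$ there is an inner pattern with one piece for each $l\in[L]$ and $u\in[K]$. This piece is attached exactly to the left exit $u$ and the right exit $\sigma_l(u)$ of row $l$, and has size $4K+5+4\sigma_l(u)$.
\item[(c)] There is $w_0=w_0(K,d)$ with the following property. For every partition of $\E$ into blocks there is an outer pattern with one piece for each block, attached exactly to the exits of that block. The sizes of the pieces may be prescribed arbitrarily in $\{w_0,w_0+1,\dots\}\cup\{\infty\}$.
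\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{sec:geometry}. In the first two applications we take $K=\lfloor n/4\rfloor$, so that $KL=\Theta(n^{d-1})$.

\begin{proposition}\label{prop:multiples}
Let $d\ge3$ and $j\ge2$. If there are infinitely many $g\in S$ with $jg\notin S$, then $N^1(\Match_{X_S,n})=\Omega(n^{d-1}\log n)$.
\end{proposition}

\begin{proof}
Given $n$, choose such a $g\ge w_0+8K+5$. To $\vec\sigma\in\Sym(K)^L$ assign the inner pattern from (b). To $\vec\tau\in\Sym(K)^L$ assign an outer pattern that joins the left exit $u$ and the right exit $\tau_l(u)$ of row $l$ by a piece of size $g-(4K+5+4\tau_l(u))$.

Each piece is attached to one right exit, and the two pieces attached to a given right exit have total size $g$. The islands of the union correspond to the cycles of the permutations $\tau_l^{-1}\sigma_l$, and a cycle of length $i$ gives an island of size $ig$. In particular, all $(K!)^L$ diagonal pairs $(\vec\sigma,\vec\sigma)$ give points of $X_S$.

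Fix a 1-rectangle, and let $A_l$ be the set of values of $\sigma_l$ among the diagonal pairs in it. If the rectangle contains $(\vec\sigma,\vec\sigma)$ and $(\vec\tau,\vec\tau)$, it contains $(\vec\sigma,\vec\tau)$, so $\tau_l^{-1}\sigma_l$ has no cycle of length $j$. By Lemma~\ref{le:cycle}, $|A_l|<K^{(1-\frac1{5j})K}$. The rectangle contains at most $\prod_l|A_l|$ diagonal pairs. Since $K!\ge(K/e)^K$, we obtain
\[
C^1(\Match_{X_S,n})\ge\bigl(K^{1/(5j)}/e\bigr)^{KL}.\qedhere
\]
\end{proof}

For finite sets we adapt the reduction of~\cite{GM} and combine it with the direct sum argument of~\cite{KKN}.

\begin{proposition}\label{prop:finite}
If $d\ge3$ and $S$ is finite, then $N^1(\Match_{X_S,n})=\Omega(n^{d-1}\log n)$.
\end{proposition}

\begin{proof}
Use the patterns of the previous proof with different outer sizes. In each row, make the outer piece attached to the left exit $1$ infinite. Make the other outer pieces finite and larger than every element of $S$. Then $(\vec\sigma,\vec\tau)$ gives a point of $X_S$ if and only if $\Ham_K(\sigma_l,\tau_l)=1$ for all $l$.

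Let $\nu=K!\,(K-1)!$ be the size of $\Ham_K^{-1}(1)$, and let $\rho\nu$ be the largest size of a 1-rectangle of $\Ham_K$. By projecting to the rows, we see that a 1-rectangle of $\Match_{X_S,n}$ contains at most $(\rho\nu)^L$ of the $\nu^L$ valid pairs. So $N^1(\Match_{X_S,n})\ge L\log_2(1/\rho)$.

The maps $(\sigma,\tau)\mapsto(\alpha\sigma\beta,\alpha\tau\beta)$ preserve 1-rectangles and act transitively on $\Ham_K^{-1}(1)$. Hence $\lfloor\rho^{-1}\ln\nu\rfloor+1$ random images of a largest 1-rectangle cover this set with positive probability. Therefore $\log_2(1/\rho)\ge N^1(\Ham_K)-O(\log K)$, and Theorem~\ref{thm:ham} applies.
\end{proof}

\begin{proposition}\label{prop:aperiodic}
If $d\ge3$ and $S$ is not eventually periodic, then
\[
N^1(\Match_{X_S,n})/n^{d-1}\to\infty.
\]
\end{proposition}

\begin{proof}
Suppose that $N^1(\Match_{X_S,n})\le cn^{d-1}$ for infinitely many $n$. Put $\gamma=2^{c(5/2)^{d-1}}$, fix an integer $w\ge(4\gamma)^4$, and let $k=2w\cdot w!$. Fix one of these $n$, sufficiently large in terms of $\gamma$ and $w$. Let $K\in[n/5,n/4]$ be a multiple of $k$. Then $k$ divides $T$, and $C^1(\Match_{X_S,n})\le\gamma^T$. We will show that
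\begin{equation}\label{eq:step}
g\in S\ \text{ and }\ g\ge w_0+kw\quad\Longrightarrow\quad g+w!\in S.
\end{equation}
Then each residue class modulo $w!$ has either finitely many or all but finitely many of its positive elements in $S$. So $S$ is eventually periodic, which is a contradiction.

\smallskip
\noindent\emph{The patterns.} Fix $g$ as in \eqref{eq:step} and identify $\E$ with $[T]$. To $a\in[w]^T$ assign the inner pattern from (a). Cut each ordering $\omega$ of $[T]$ into $T/k$ consecutive blocks of length $k$. To $(a,\omega)$ assign an outer pattern in which the piece of a block $B$ has size $g-\sum_{u\in B}a_u$. All islands of the union have size $g$.

Thus some 1-rectangle $\mathcal R$ contains the pairs of patterns arising from a proportion at least $\gamma^{-T}$ of all $(a,\omega)$. Call these $(a,\omega)$ \emph{covered}. Let $A$ be the set of words $a$ for which $(a,\omega)$ is covered for a proportion at least $\gamma^{-T}/2$ of the orderings. Then $|A|\ge(w/\gamma)^T/2$.

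Apply Lemma~\ref{le:pin} with $q=w$ and $\ell=\lceil\sqrt T\rceil$, and define the nonempty lists
\[
\Lambda_u=\{y\in[w] : P(u,y)\ge1/(16kw)\}.
\]
Call $\vec u\in[T]^k$ \emph{bad} if $(\vec u,\vec y)$ is missing for some $\vec y\in\prod_i\Lambda_{u_i}$. The proportion $\beta$ of bad tuples is at most $(16kw)^kk^2\ln w/\sqrt T$.

\smallskip
\noindent\emph{Choice of $a$.} On average, a word $a\in A'$ has at most $T/(16k)$ coordinates with $a_u\notin\Lambda_u$. So at least half of the words in $A'$ have at most $T/(8k)$ such coordinates. On the other hand, the number of words with $a_u=\max\Lambda_u$ for at least $T/4$ coordinates is at most
\[
2^Tw^{3T/4}\le2^{-T}(w/\gamma)^T<\tfrac14w^{-\ell}(w/\gamma)^T\le|A'|/2 .
\]
Hence we can fix $a\in A'$ with at most $T/(8k)$ coordinates outside their lists and fewer than $T/4$ coordinates equal to the maxima of their lists.

\smallskip
\noindent\emph{Choice of $\omega$.} In a uniformly random element of $[T]^T$, at least a third of the blocks are bad with probability at most $2^{T/k}\beta^{T/(3k)}$. Since $T^T\le e^TT!$, the corresponding proportion of orderings is at most $e^T2^{T/k}\beta^{T/(3k)}$. This is less than $\gamma^{-T}/2$, because $T$ is large. Hence we can fix $\omega$ such that $(a,\omega)$ is covered and fewer than a third of the blocks are bad. None of these requirements on $T$ depends on $g$.

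\smallskip
\noindent\emph{Enlarging an island.} At most $1/8$ of the blocks of $\omega$ contain a coordinate outside its list. At most $1/2$ of them contain $k/2$ or more coordinates equal to the maxima of their lists. As $1/8+1/2+1/3<1$, some block $B$ is not bad, has $a_u\in\Lambda_u$ for all $u\in B$, and has $\max\Lambda_u-a_u\in[w-1]$ for more than $k/2=w\cdot w!$ of its elements $u$.

Some difference $\delta\in[w-1]$ occurs at least $w!$ times. Raise $a_u$ to $\max\Lambda_u$ at exactly $w!/\delta$ of these coordinates. Since $B$ is not bad, some $z\in A'$ agrees on $B$ with the modified word. The inner pattern of $z$ and the outer pattern of $(a,\omega)$ form a pair in $\mathcal R$. In their union, the island attached to $B$ has size $g+w!$. This proves~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} gives (4)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(3) is Theorem~\ref{thm:GM}.

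Suppose that (4) fails. If $S$ is not eventually periodic, then (3) fails by Proposition~\ref{prop:aperiodic}. If $S$ is eventually periodic, then either $S$ is finite or, by Lemma~\ref{le:arith}, it satisfies the hypothesis of Proposition~\ref{prop:multiples}. Propositions \ref{prop:finite} and~\ref{prop:multiples}, together with Lemma~\ref{le:upper}, give $N^1(\Match_{X_S,n})=\Theta(n^{d-1}\log n)$. So (3) fails again.
\end{proof}

\section{Geometric Realization of the Patterns}\label{sec:geometry}

In~\cite{GM} arbitrary matchings of the exits are routed through the cube. We need only matchings within rows, but we need exact sizes, so we give an explicit construction.

\begin{proof}[Proof of Proposition~\ref{prop:geometry}]
Write cells as $(z,h)$, with $z\in\Z^{d-1}$ and height $h\in\Z$. Translate $C_n$ to $[0,2n]^{d-1}\times[-2n,0]$. The exits are the cells $(z,0)$ with $z\in\{0,4,\dots,8K-4\}^{d-1}$. A row is obtained by fixing $z_2,\dots,z_{d-1}$. Its left exit $u$ has $z_1=4(u-1)$, and its right exit $v$ has $z_1=4(K+v-1)$.

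(a) Take the vertical column of $a_u$ cells whose top cell is the exit $u$.

(b) Let $(z,0)$ be the left exit $u$ and $(z',0)$ the right exit $v=\sigma_l(u)$ of row $l$. Take the vertical columns from both exits down to height $-2u$. At that height add the cells $z+e_2$ and $z'+e_2$, and the straight segment from $z+2e_2$ to $z'+2e_2$. This piece lies in the cube and has size
\[
2(2u+1)+2+\bigl(4(K+v-u)+1\bigr)=4K+5+4v .
\]
Its horizontal part is at distance at least $2$ from all other columns. Other horizontal parts of the same row differ from it by at least $2$ in height. Pieces of different rows differ by at least $2$ in one of $z_2,\dots,z_{d-1}$. So distinct pieces do not touch.

(c) Let $\Pi$ be the set of $z\in[-2,8K-2]^{d-1}$ that have a coordinate congruent to $2$ modulo $4$. It is connected because $d-1\ge2$. Number the blocks $1,2,\dots$. The piece of block $i$ consists of the plate $\Pi\times\{2i\}$ together with, for each exit $(z,0)$ of the block, the column $\{z\}\times[1,2i]$ and the cell $(z+e_1,2i)$.

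Each column is at distance at least $2$ from all other pieces, and the horizontal parts of different pieces lie at different even heights. So distinct pieces do not touch. Their sizes are bounded by some $w_0(K,d)$. To reach any larger size, finite or infinite, add a straight tail that leaves the corner $((-2,\dots,-2),2i)$ of the plate in direction $-e_1$.
\end{proof}

\section{Soficity of $X_S$ in dimension 2}

From now on $d=2$. This section proves Theorem~\ref{thm:plane}.

\subsection{Soficity forces periodicity}

A single square no longer allows us to connect exits freely, so we use a long row of squares.

\begin{proposition}\label{prop:planeperiodic}
If $X_S$ is sofic, then $S$ is eventually periodic.
\end{proposition}

\begin{proof}
Take a nearest neighbor cover with alphabet $\B$. Put $\gamma=|\B|^{12}$, fix $n>4\gamma^2$, and let $k=2n\cdot n!$. As before, it suffices to show that $g+n!\in S$ for every $g\in S$ with $g\ge4nk$.

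For $0\le i<k$ let $Q_i=[3ni,3n(i+1))\times[0,3n)$. Consider arrays $a=(a_{u,i})$, indexed by $0\le u<n$ and $0\le i<k$, with entries in $\{0,\dots,n-1\}$. Define a configuration $x_a$ with $n$ islands. Island $u$ consists of the rod $[0,3nk)\times\{3u\}$, the bumps $[3ni,3ni+a_{u,i})\times\{3u+1\}$, and a straight extension of the rod to the left that brings the size to $g$. Then $x_a\in X_S$. Choose a lift $y_a$.

Each square has at most $12n$ boundary cells. So there is a set $A$ of at least $(n/\gamma)^{nk}$ arrays whose lifts agree on the boundaries of all the squares. Put $\mu_{u,i}=\max_{a\in A}a_{u,i}$. At most $2^{nk}n^{nk/2}<(n/\gamma)^{nk}$ arrays agree with $\mu$ in half of their entries or more. Hence there are $a\in A$ and $u$ such that $a_{u,i}<\mu_{u,i}$ for more than $k/2=n\cdot n!$ indices $i$.

Some difference $\delta=\mu_{u,i}-a_{u,i}\in[n-1]$ occurs at least $n!$ times. Choose $n!/\delta$ of these indices. For each of them, replace $y_a$ on $Q_i$ by the lift of an array in $A$ whose $(u,i)$ entry is $\mu_{u,i}$. No boundary letter changes, so the result still belongs to the cover. In its image, island $u$ has size $g+n!$.
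\end{proof}

\subsection{Coasts and dominoes}

For the converse we want local rules that single out one cell in each finite island.

Tile the plane by squares of side $1/2$ centered at the points of $\frac12\Z^2$, and call them \emph{pixels}. They correspond to the vertices, edges and faces of the grid graph $\Z^2$. Color the vertex and face pixels black and the edge pixels white. This is a chessboard coloring. Given $x\in\{0,1\}^{\Z^2}$, a pixel is \emph{land} if all vertices of the corresponding vertex, edge or face carry a 1. Otherwise it is \emph{sea}.

At each pixel corner there meet a vertex $v$, two edges $e,e'$ and a face $f$. The land pixels among them form one of the sets
\begin{equation}\label{eq:corner}
\emptyset,\quad\{v\},\quad\{v,e\},\quad\{v,e'\},\quad\{v,e,e'\},\quad\{v,e,e',f\}.
\end{equation}
So the boundary between land and sea is a disjoint union of simple curves. We call them \emph{coasts}, and we call the pixel sides that form them \emph{segments}. The components of the land correspond to the islands. The land of a finite island is a disc with holes, bounded by one \emph{outer} coast and some \emph{inner} coasts.

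\begin{lemma}\label{le:count}
Inside a closed coast, the black pixels outnumber the white pixels by exactly one.
\end{lemma}

\begin{proof}
Let each pixel inside the coast give $1/4$ to each of its corners if it is black, and $-1/4$ if it is white. A point where this coast does not turn receives $0$. By \eqref{eq:corner}, the pixel lying in the right angle of a turn is black. So a convex corner of the enclosed region receives $1/4$, and a reflex corner receives $-1/4$. There are four more convex corners than reflex ones.
\end{proof}

A \emph{domino} is a pair of pixels with a common side. A coast \emph{cuts} the domino if it contains this side.

\begin{definition}
A domino tiling of the plane is \emph{adapted} to $x$ if, for each coast, the dominoes that it cuts have their black halves either all on land or all in the sea. A \emph{root} is a 1-cell whose pixel shares a domino with a sea pixel.
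\end{definition}

Adaptedness can be enforced by local rules: each segment carries a bit that names the permitted side, and consecutive segments of a coast carry the same bit.

\begin{lemma}\label{le:root}
In an adapted tiling, each closed coast cuts exactly one domino, and the black half of this domino is inside the coast. Each finite island has exactly one root, which is next to its outer coast.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:count}, the cut dominoes with black half inside outnumber those with black half outside by one. Only one of the two kinds is present, which proves the first statement.

A black land pixel that shares a side with a sea pixel must be a vertex. So the roots correspond to the cut dominoes with black half on land. By the first statement, the outer coast of a finite island cuts one such domino and its inner coasts cut none.
\end{proof}

To construct adapted tilings we use Temperley's correspondence between spanning trees and domino tilings; see~\cite{KPW}.

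\begin{lemma}\label{le:adapted}
Every configuration has an adapted tiling.
\end{lemma}

\begin{proof}
The conditions are local, so by compactness we may assume that $x$ has finitely many 1-cells. Take any $n$ such that they lie in $C_{n-1}$. Let $G$ be the grid graph on $C_n$ and $G^*$ its planar dual.

Let $E_1$ be a maximal forest of land edges of $G$. Let $E_0$ be a maximal set of sea edges of $G$ whose duals form a forest in $G^*$. Then $G-E_0$ is connected and contains $E_1$, so $E_1$ extends to a spanning tree $\mathcal T$ of $G$ that avoids $E_0$. The duals of the edges outside $\mathcal T$ form a spanning tree $\mathcal T^*$ of $G^*$.

Orient $\mathcal T$ towards a corner $o$ of $C_n$, and $\mathcal T^*$ towards the outer face. Pair each vertex other than $o$, and each bounded face, with its outgoing edge. This tiles by dominoes the pixels of all vertices, edges and bounded faces of $G$, except $o$.

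A cut domino pairs a land vertex with a sea edge, or a sea face with a land edge. The vertices of an island span a subtree of $\mathcal T$ made of land edges. So at most one of them is paired with a sea edge.

Any two faces in one component of the sea are joined by a dual path of sea edges, since a path of sea pixels can bypass a sea vertex through the eight sea pixels around it. So these faces span a subtree of $\mathcal T^*$ made of duals of sea edges, and at most one of them is paired with a land edge. For the unbounded component none is, because its subtree contains the outer face.

Thus the number of cut dominoes is at most the number of bounded components of land and of sea. Distinct bounded components have distinct outer boundaries, so this is at most the number of coasts. By Lemma~\ref{le:count} every coast cuts at least one domino. Hence every coast cuts exactly one. Now let $n\to\infty$ and use compactness again.
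\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Necessity is Proposition~\ref{prop:planeperiodic}. For the converse, let $S$ satisfy \eqref{eq:periodic}. The case $R=\emptyset$ is covered by Proposition~\ref{prop:nofinite} below, so assume $R\ne\emptyset$.

The hidden data are an adapted tiling and, on each large island, a residue $\rho\in R$ and a flow modulo $m$. The residue must be equal at neighboring cells. The divergence must be $1-\rho$ at the roots and $1$ elsewhere. All these conditions are local.

An adapted tiling exists by Lemma~\ref{le:adapted}. For any such tiling, Lemma~\ref{le:flow} provides the flow on the infinite islands. A finite island $I$ has exactly one root, so there the flow exists if and only if $|I|\equiv\rho\pmod m$. Hence the hidden data exist exactly for $x\in X_S$.
\end{proof}

\section{The Mute Ocean Framework in dimension 2}

Propositions \ref{prop:easy} and~\ref{prop:planeperiodic} leave two cases of Theorem~\ref{thm:mute}: finite sets, and eventually periodic sets that are not divisibility sets.

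\subsection{Soficity for finite sets of sizes}

\begin{proposition}\label{prop:nofinite}
If $S$ is finite, then $X_S$ is mute-sofic.
\end{proposition}

\begin{proof}
Choose $t$ with $S\subseteq[t]$. We must certify that the large islands are infinite. Orient the coasts with the land on the left, and impose the following rules on large islands.
\begin{enumerate}
\item Each black land pixel \emph{selects} a white land pixel with which it shares a side.
\item A coast segment that is a side of a white land pixel may be \emph{flagged}. It then selects this pixel.
\item No pixel is selected twice.
\item Each segment carries a counter in $\Z/8\Z$. On passing to the next segment, the counter changes by $1$ at a left turn, by $-1$ at a right turn, and by $0$ otherwise. It changes by a further $4$ if the new segment is flagged.
\end{enumerate}
Store the data of a land pixel and of its sides at its lexicographically least vertex. By \eqref{eq:corner}, land pixels with a common corner have a common vertex. So the rules have the form required by Lemma~\ref{le:local}.

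Suppose that a finite island with $h$ inner coasts satisfies the rules. The turns along a closed coast add up to $\pm4$, so by rule (4) each of its $h+1$ coasts has a flag. By rules (1)--(3), its white pixels outnumber its black pixels by at least $h+1$. But Lemma~\ref{le:count}, applied to the outer and inner coasts, shows that this difference is $h-1$. So all large islands are infinite.

Conversely, let $x\in X_S$ and erase its small islands. Let $x_n$ equal $x$ on $C_n$, $1$ on $C_{n+1}\setminus C_n$, and $0$ elsewhere. The remaining islands of $x$ are infinite, so $x_n$ has a single island. Take a tiling adapted to $x_n$. Let each black land pixel other than the root select the other half of its domino.

By Lemma~\ref{le:root}, each inner coast cuts exactly one domino, whose white half is on land. Flag the segment that cuts it. Since $-4+4=0$, counters exist on the inner coasts. The rules now hold everywhere except along the outer coast. Letting $n\to\infty$ and passing to a convergent subsequence gives valid labels for $x$.
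\end{proof}

\subsection{Non-Soficity for the remaining periodic sets}

The starting figure, two spiral loops joined by a bar, and the idea of pumping both segments and full turns come from~\cite{GM}. There the figure is turned into one with an even number of marked points. We need to multiply the size by a prescribed residue, and we do this with planar covering graphs.

Let $\Gamma$ be a finite connected plane graph with all degrees between $2$ and $4$. A \emph{shape} prescribes for each edge the directions of the successive horizontal and vertical segments that should form it, but not their lengths. Successive segments must be perpendicular. At each vertex the edges must leave in distinct directions, in the cyclic order given by the embedding.

The \emph{rotation} of a face is computed by walking around it with the face on the left, and adding $1/4$ for each left turn and $-1/4$ for each right turn, both at bends and at vertices. In the sum over all faces the bends cancel, and a vertex of degree $\delta$ contributes $\delta/2-1$. By Euler's formula the sum is the number of faces minus $2$. So if all bounded faces have rotation $1$, the outer face has rotation $-1$.

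\begin{theorem}[Tamassia \cite{T}]\label{thm:tamassia}
If every bounded face has rotation $1$ and the outer face has rotation $-1$, then $\Gamma$ has a drawing without crossings, with the given embedding and shape, in which all vertices and bends lie in $\Z^2$.
\end{theorem}

\begin{proposition}\label{prop:cover}
If $S$ is eventually periodic and is not a divisibility set, then $X_S$ is not mute-sofic.
\end{proposition}

\begin{proof}
Take $m,t,R$ as in \eqref{eq:periodic} and $g,j$ as in Lemma~\ref{le:arith}. Suppose that $Y$ is a nearest neighbor cover with $c$ letters, only one of which is mapped to $0$. Put $M=4mt\cdot c!$.

We will use the following count. If a graph with $V$ vertices and $E$ edges is drawn without crossings, with all vertices and bends in $M\Z^2$, then the drawing occupies $V-E$ cells modulo $m$.

\smallskip
\noindent\emph{The base island.} Let $\Gamma_0$ have two vertices $p,q$, an edge $pq$ called the bar, and a loop at each vertex. Draw the loops as two rectangles side by side, with the bar between them. Modify this shape by inserting into each of the three edges $4c+1$ left bends followed by $4c+1$ right bends. The rotations do not change, so Theorem~\ref{thm:tamassia} gives a drawing. Scale it by $M$.

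At $p$, in the unused direction, add a straight spur of $s$ cells, where $0\le s<m$ and $s\equiv g+1\pmod m$. We obtain an island whose size exceeds $t$ and is congruent to $2-3+s\equiv g$. The configuration with this single island lies in $X_S$. Fix a lift $y\in Y$.

The lift can be pumped in two ways.
\begin{enumerate}
\item[(i)] Among the first $c+1$ interior cells of a straight segment of the drawing, two have the same letter. Their distance divides $M$. By repeating the part between them, we can lengthen the segment by any multiple of $M$.
\item[(ii)] Among the bends numbered $0,4,\dots,4c$ in an inserted run of left bends, two have the same letter. The part between them makes at most $c$ full turns, and it can be repeated. The same holds for the right bends. So we can add any multiple of $M$ full turns, of either sign, to any edge.
\end{enumerate}

\smallskip
\noindent\emph{An auxiliary graph.} Choose $a\ge1$ with $1-a\equiv j\pmod M$. Start with a ladder of $a$ squares, and attach $M-3$ pendant edges inside each square. Then attach pendant edges in the outer face so that every vertex of the ladder has degree $1$ modulo $M$. This is possible because all these vertices lie on the outer face.

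The result is a connected bipartite plane graph $H$. All its degrees are $1$ modulo $M$, and each of its $a$ bounded faces has a boundary walk of length $2(M-1)$. Let $D$ be its number of edges. By summing the degrees, we see that $H$ has $2D$ vertices modulo $M$. Euler's formula gives $2D-D+a\equiv1$, that is,
\[
D\equiv j\pmod M .
\]

\smallskip
\noindent\emph{The covering.} Replace each vertex $v$ of $H$ by a small circle, on which the incident edges end at $\deg v$ distinct points. This gives a connected plane graph $\Gamma$ with $2D$ vertices and $3D$ edges. Map each edge of $H$ onto the bar. Map each arc of a circle onto the loop at $p$ or the loop at $q$, according to the side of the bipartition, keeping the counterclockwise orientation. This is a covering $\Gamma\to\Gamma_0$ of degree $D$ that preserves the cyclic order at each vertex. Pull back the shape of $\Gamma_0$, along with the letters at the vertices and bends.

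The boundary of the face inside the circle of $v$ runs $\deg v$ times around a loop, so this face has rotation $\deg v$. The boundary of any other bounded face runs $M-1$ times around the outer face of $\Gamma_0$, so this face has rotation $-(M-1)$. Thus all bounded faces have rotation $1$ modulo $M$.

Take a spanning tree of the dual graph of $\Gamma$, rooted at the outer face, and process the bounded faces from the leaves towards the root. For each face, apply (ii) to the edge that separates it from its parent so as to make its rotation exactly $1$. This affects only the face and its parent. At the end, Theorem~\ref{thm:tamassia} applies.

\smallskip
\noindent\emph{The forbidden island.} Draw $\Gamma$ with its new shape. Scale the drawing by a multiple of $M$ so large that every segment is longer than all segments of the base drawing. Each segment is a copy of a base segment with the same direction and the same end letters, so we can fill it with letters using (i). Copy the spur at each of the $D$ vertices above $p$, and put the ocean letter everywhere else.

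The drawing follows the lines of the grid $M\Z^2$ and the spurs are shorter than $M/4$, so no unintended contacts arise. Each island cell therefore has the same letter, and island neighbors in the same directions, as some cell of $y$. Hence every pair of neighboring letters already occurs in $y$ in the same direction, and the new configuration lies in $Y$.

Its image has a single island. The size of this island exceeds $t$ and is congruent modulo $m$ to
\[
2D-3D+Ds\equiv Dg\equiv jg\notin R .
\]
This contradicts $\pi(Y)=X_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mute}]
Divisibility sets give mute-sofic shifts by Propositions \ref{prop:easy} and~\ref{prop:nofinite}. Conversely, if $X_S$ is mute-sofic, then $S$ is eventually periodic by Proposition~\ref{prop:planeperiodic}, and so it is a divisibility set by Proposition~\ref{prop:cover}.
\end{proof}

\end{document}
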